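\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\mR}{\mathfrak{m}_R}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Def}{\mathsf{Spf}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Art}{\operatorname{Art}_k}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[The noncommutative period mapping]{An elementary construction of the noncommutative period mapping}
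\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A differential graded (dg) algebra may be regarded as a noncommutative space, and its cyclic complexes then take over the role of de Rham theory. In \cite{Iw} Iwanari constructed a period mapping for the deformations of an arbitrary dg algebra. We give a short and elementary proof of his theorem, in which the period mapping is defined by a closed formula.

Griffiths' period mapping for a family of projective manifolds has two ingredients: the Hodge filtration of each fiber, and the identification of the cohomology of nearby fibers. Let $A$ be a unital dg algebra over a field $k$ of characteristic zero. The first ingredient becomes the inclusion $CC^-_\bullet(A)\subset CC^{per}_\bullet(A)$ of the negative cyclic complex in the periodic one. These are dg modules over $k[t]$ and $k[t^\pm]=k[t,t^{-1}]$ respectively, with $t$ of degree $2$. The difficulty lies in the second ingredient. One has to trivialize the periodic complexes of all deformations of $A$ in a coherent way.

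The precise statement uses dg Lie algebras. Write $\Def_{\mathfrak h}$ for the deformation functor of a dg Lie algebra $\mathfrak h$ on the category $\Art$ of artin local $k$-algebras with residue field $k$. The shifted Hochschild cochain complex $\g=C^\bullet(A)[1]$ governs the curved $A_\infty$-deformations of $A$. It acts on the cyclic complexes by the Lie derivative
\[
L:\g\longrightarrow \EE_\ge:=\End_{k[t]}(CC^-_\bullet(A))\ \subset\ \EE:=\End_{k[t^\pm]}(CC^{per}_\bullet(A)).
\]
Let $\FF$ be the homotopy fiber of $\EE_\ge\subset\EE$. The functor $\Def_\FF$ is the period domain. It classifies deformations of $CC^-_\bullet(A)$ equipped with a trivialization after inverting $t$ (Section~\ref{domain}).

\begin{Theorem}[{\cite[Theorem 1.1]{Iw}}]
\label{main1}
There is an $L_\infty$-morphism $\PP:C^\bullet(A)[1]\to\FF$, lifting $L$, with the following property. If $\alpha\in\Def_\g(R)$ corresponds to the curved $A_\infty$-deformation $\tilde A_\alpha$, then $\Def_\PP(\alpha)$ is the class of a pair
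\[
\bigl(CC^-_\bullet(\tilde A_\alpha),\ \ \phi_\alpha:CC^{per}_\bullet(A)\otimes R\xrightarrow{\ \sim\ }CC^-_\bullet(\tilde A_\alpha)\otimes_{R[t]}R[t^\pm]\bigr).
\]
The linear term of $\PP$, followed by the natural quasi-isomorphism $\FF\to(\EE/\EE_\ge)[-1]$, is $P\mapsto t^{-1}I_P$, where $I_P$ is the cap product with $P$.
\end{Theorem}

The idea of the proof is to adjoin to $A$ a variable $\epsilon$ of degree $-1$ with $\epsilon^2=0$ and $d\epsilon=1$. The acyclic dg Lie algebra $\g[\epsilon]$ consists of Hochschild cochains of $A[\epsilon]$. It therefore acts strictly, by Lie derivatives alone, on the cyclic chains of $A[\epsilon]$ over $k$. Let $M$ be the direct sum over $w\ge0$ of the spaces of periodic chains in which $\epsilon$ occurs exactly $w$ times. Rinehart's formula for the derivation that counts the $\epsilon$'s gives a retraction $p$ of $M$ onto $CC^{per}_\bullet(A)$. The trivialization is then
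\[
\phi_\alpha^{-1}=p\,\exp(L_{\epsilon\alpha}).
\]
The same formula, applied to the universal Maurer--Cartan element, yields $\PP$.

Let us compare this with earlier work. Theorem~\ref{main1} rests on a null-homotopy of $L:\g\to\EE$. In \cite{Iw} it is obtained from the action of the Kontsevich--Soibelman operad, the formality of that operad \cite{DTT1}, and a rectification argument. A more direct route goes through the theorem that $CC^-_\bullet(A)$ is an $L_\infty$-module over a cone on $\g[t]$. This theorem extends Getzler's Cartan homotopy formulas \cite{Ge} to all orders. It goes back to Daletskii and Tsygan \cite{DT}, and a simplified proof was given by Tsygan \cite{Ts1} (see also \cite{DTT2}, and \cite{Ts2} for a recent account and explicit formulas for the Gauss--Manin connection). That proof uses brace operations, an $A_\infty$-structure on the cyclic complex of the algebra $C^\bullet(A)$, and an auxiliary resolution of an enveloping algebra. There are also $\infty$-categorical constructions of the calculus on Hochschild complexes \cite{Iw2,BR}. The proof below needs no higher operations and no transfer of structure. The only homotopy formula in it concerns a single derivation, and we prove that formula in Lemma~\ref{rinehart}.

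Several ingredients are borrowed. Lemma~\ref{rinehart} is due to Rinehart \cite{Ri} and Goodwillie \cite{Go}. Mapping to a homotopy fiber by exponentiating a Cartan homotopy is the method of Fiorenza, Manetti and Martinengo \cite{FM2,FMa}, which is also used in \cite{Iw}. Enlargements of the periodic complex appear in the constructions of the Gauss--Manin connection by Kaledin \cite{Ka1} (see also \cite{PVV}) and by Ginzburg and Schedler \cite{GS}. Our choice of $A[\epsilon]$ was suggested by \cite{GS} and by the noncommutative Weil algebra (see \cite{Cr}), which is dual to the bar construction of $A[\epsilon]$. What we have not found in the literature is the use of $M$ to reduce the whole null-homotopy to the case of one derivation.

\vspace{2mm}

The other main results of \cite{Iw} follow quickly from Theorem~\ref{main1}. As in \cite{Iw}, they depend on Kaledin's degeneration theorem \cite{Ka2}, which plays no part in Theorem~\ref{main1}.

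\begin{Theorem}[{\cite[Theorem 1.2]{Iw}}]
\label{main2}
If $A$ is smooth and proper, then $\FF$ is quasi-isomorphic to
\[
G=\bigl(\End_{k[t^\pm]}(HH_*(A)((t)))/\End_{k[t]}(HH_*(A)[[t]])\bigr)[-1]
\]
with zero differential and zero bracket. Thus $\PP$ becomes an $L_\infty$-morphism $\g\to G$. On cohomology it is $[P]\mapsto t^{-1}H(I_P)$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorems 1.3, 1.4]{Iw}}]
\label{main3}
Let $A$ be smooth, proper and Calabi--Yau. Then $C^\bullet(A)[1]$ is quasi-isomorphic to an abelian dg Lie algebra, so the curved $A_\infty$-deformations of $A$ are unobstructed. Moreover, $\Def_\PP$ is a monomorphism.
\end{Theorem}

\section{Hochschild complexes and cyclic words}

This section fixes notation for standard objects (cf. \cite{GJ,Ge}).

\vspace{2mm}

{\it Convention.} Gradings are cohomological, commutators are graded, and unmarked tensor products are over $k$. Every permutation of graded symbols carries its Koszul sign, which is sometimes written $\pm$.

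\subsection{}
Put $V=A[1]$, let $s:A\to V$ be the shift map, and put $e=s1$. A {\it cochain} is a linear map $P:\bigoplus_{l\ge0}V^{\otimes l}\to V$, and $|P|$ is its degree as a map. Put
\[
\hat P=\sum_{i,j\ge0}1^{\otimes i}\otimes P\otimes 1^{\otimes j},\qquad P\circ Q=P\hat Q,\qquad [P,Q]=P\circ Q-(-1)^{|P||Q|}Q\circ P.
\]
The dg algebra structure is encoded by the cochain $m=m_1+m_2$ of degree $1$, where $m_1(sa)=s(da)$ and $m_2(sa,sa')=(-1)^{|a|}s(aa')$. The axioms say that $m\circ m=0$ and
\begin{equation}
\label{unit}
m_1(e)=0,\qquad m_2(e,v)=v,\qquad m_2(v,e)=-(-1)^{|v|}v.
\end{equation}
A cochain is {\it normalized} if it vanishes whenever an argument is $e$. The normalized cochains form the dg Lie algebra $\g=C^\bullet(A)[1]$, with differential $d=[m,-]$.

\subsection{}
A {\it word} is a tensor $c=(v_0,\dots,v_n)\in V^{\otimes(n+1)}$, $n\ge0$. We picture it on a circle, with the letter $v_0$ marked. It is {\it degenerate} if an unmarked letter is $e$. We identify the Hochschild chains $C_\bullet(A)$ with the span of words modulo degenerate words, by $a_0\otimes[a_1|\dots|a_n]\mapsto(sa_0,\dots,sa_n)$. Put
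\[
r_ic=\pm(v_i,\dots,v_n,v_0,\dots,v_{i-1}),\qquad r_0c=r_{n+1}c=c.
\]
Connes' operator, the Lie derivative and the cap product are given by
\begin{align*}
Bc&=\sum_{i=1}^{n+1}(e,r_ic),\\
L_Pc&=(-1)^{|P||v_0|}(v_0,\hat P(v_1,\dots,v_n))\\
&\qquad+\sum_{0\le j<i\le n+1}\pm(P(v_i,\dots,v_n,v_0,\dots,v_j),v_{j+1},\dots,v_{i-1}),\\
I_Pc&=\sum_{l=0}^n(-1)^{|P||v_0|}(m_2(v_0,P(v_1,\dots,v_l)),v_{l+1},\dots,v_n).
\end{align*}
Thus $B$ forgets the mark and inserts a marked $e$ into a gap between letters, in all possible ways. The operator $L_P$ applies $P$ to an arc of consecutive letters, possibly empty, in all possible ways. The output is marked if the arc contains the marked letter.

The operator $B$ preserves the span of degenerate words, and so do $L_P$ and $I_P$ for normalized $P$. By \eqref{unit}, so does the Hochschild differential $b=L_m$. The cyclic complexes are
\[
CC^-_\bullet(A)=(C_\bullet(A)[[t]],D),\qquad CC^{per}_\bullet(A)=(C_\bullet(A)((t)),D),\qquad D=b+tB.
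\]
Here power series are formed in each degree separately, and $C_\bullet(A)((t))=C_\bullet(A)[[t]][t^{-1}]$. Hence $\EE_\ge$ is the dg subalgebra of $\EE$ consisting of the operators that preserve $CC^-_\bullet(A)$.

\section{Lie derivatives and deformations}

\subsection{}
The following identities are classical (cf. \cite{Ge,Ts1}). We include the proof because two of its formulas are used again.

\begin{Proposition}
\label{lie}
We have $[L_P,L_Q]=L_{[P,Q]}$ on words, for all cochains $P,Q$. If $P$ is normalized or $P=m$, then $[B,L_P]=0$.
\end{Proposition}

\begin{proof}
In $L_PL_Qc$, the terms in which the output of $Q$ is an input of $P$ add up to $L_{P\circ Q}c$. In the other terms $P$ and $Q$ are applied side by side. These terms also occur in $L_QL_Pc$, multiplied by $(-1)^{|P||Q|}$, so they cancel in the commutator.

Next, for every cochain $P$ we have
\begin{equation}
\label{cut}
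BL_Pc=\sum_{i=1}^{n+1}(e,\hat Pr_ic).
\end{equation}
Indeed, on the left we apply $P$ to an arc and then cut the circle at a gap of the resulting word. On the right we make the same two choices in the opposite order. If $P$ is normalized, then $L_P(e,r_ic)=(-1)^{|P|}(e,\hat Pr_ic)$, and $[B,L_P]=0$ follows. For $P=m$, two arcs containing $e$ also contribute, and \eqref{unit} gives
\begin{equation}
\label{be}
b(e,r_ic)=r_ic-r_{i-1}c-(e,\hat mr_ic).
\end{equation}
Summing over $i$ gives $bB=-Bb$.
\end{proof}

In particular, $L:\g\to\EE_\ge$ is a morphism of dg Lie algebras.

\subsection{}
\label{deformations}
Let $R\in\Art$ have maximal ideal $\mR$. For a dg Lie algebra $\mathfrak h$, the set $\Def_{\mathfrak h}(R)$ is the set of solutions $\alpha\in\mathfrak h^1\otimes\mR$ of the Maurer--Cartan equation $d\alpha+\frac12[\alpha,\alpha]=0$, modulo the gauge group $\exp(\mathfrak h^0\otimes\mR)$. When the bracket is the commutator of an associative product, this group is $1+\mathfrak h^0\otimes\mR$, and an element $\eta$ acts by $\alpha\mapsto\eta\alpha\eta^{-1}-(d\eta)\eta^{-1}$.

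For $\mathfrak h=\g$ the equation reads $(m+\alpha)\circ(m+\alpha)=0$. Its solutions are thus the curved $A_\infty$-structures $m+\alpha$ on $A\otimes R$ with unit $1$ and reduction $m$. The gauge group acts on them through the $A_\infty$-isomorphisms $\exp(\hat\xi)$, $\xi\in\g^0\otimes\mR$. We write $\tilde A_\alpha=(A\otimes R,m+\alpha)$. Its Hochschild differential over $R$ is $L_{m+\alpha}$, so
\begin{equation}
\label{deformed}
CC^-_\bullet(\tilde A_\alpha)=(C_\bullet(A)[[t]]\otimes R,\ D+L_\alpha).
\end{equation}

\subsection{}
\label{universal}
Let $\KK=\bigoplus_{n\ge0}\Sym^n(\g[1])$ be the Chevalley--Eilenberg dg coalgebra of $\g$. For a complex $X$, let $X^\sharp=\Hom(\KK,X)$ be the Hom complex. Products, brackets and compositions extend to these complexes by convolution. The {\it constant term} of $f\in X^\sharp$ is its value on $1\in\KK$, and its {\it linear term} is $P\mapsto f(sP)$. We regard $X$ as the constants in $X^\sharp$. If $X$ is an algebra and $f$ has no constant term, then any power series in $f$ is a finite sum on each $\Sym^n$.

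An $L_\infty$-morphism $\g\to\mathfrak h$ is a Maurer--Cartan element of $\mathfrak h^\sharp$ without constant term. The identity of $\g$ corresponds to the projection
\[
x:\KK\to\g[1]\to\g,\qquad dx+\tfrac12[x,x]=0,
\]
and the morphism $L$ corresponds to its composite $L_x$ with $x$.

If $\alpha\in\g^1\otimes\mR$ is a Maurer--Cartan element, then $\exp(s\alpha)\in\KK\otimes R$ is closed and group-like. Evaluation on it is therefore a chain map $X^\sharp\to X\otimes R$, $f\mapsto f_\alpha$, which respects products and sends $x$ to $\alpha$. For an $L_\infty$-morphism $f$, the map $\Def_f$ is by definition $\alpha\mapsto f_\alpha$.

\section{Period mapping and the algebra $A[\epsilon]$}

\subsection{}
The main step is to trivialize the periodic complex of the universal deformation.

\begin{Proposition}
\label{triviality}
There is an element $U\in\EE^\sharp$ of degree $0$ and with constant term $1$ such that
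\[
dU=UL_x,\qquad U(sP)\equiv t^{-1}I_P\pmod{\EE_\ge}\quad\text{for all }P\in\g.
\]
\end{Proposition}

The proof is given in Section~\ref{proofU}, after three lemmas.

\subsection{}
Let $k[\epsilon]=k\oplus k\epsilon$, with $|\epsilon|=-1$ and $\epsilon^2=0$. Every cochain $P$ on $V$ extends $k[\epsilon]$-multilinearly to a cochain on $V[\epsilon]=k[\epsilon]\otimes V$, which we again denote by $P$. Multiplying its values by $\epsilon$ gives a cochain $\epsilon P$. The extension of $m$ defines a dg algebra $A[\epsilon]$, in which $\epsilon$ is closed. The differential $\epsilon\mapsto1$ is recorded separately, as the unary cochain $\delta=\partial/\partial\epsilon$ on $V[\epsilon]$.

We form $C_\bullet(A[\epsilon])$ over $k$, not over $k[\epsilon]$, so a word may contain many $\epsilon$'s. Give the letters in $V$ weight $0$ and those in $\epsilon V$ weight $1$. Let $C^{(w)}$ be the span of the words of total weight $w$, and put
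\[
M=\bigoplus_{w\ge0}M_w,\qquad M_w=C^{(w)}((t)),\qquad \partial=L_\delta.
\]
For $P\in\g$, the operators $D$ and $L_P$ preserve the weight, $L_{\epsilon P}$ raises it by one, and $\partial$ lowers it by one. So all of them act on $M$.

Let $\g[\epsilon]=k[\epsilon]\otimes\g$, with the $k[\epsilon]$-bilinear bracket and with $d(\epsilon P)=P-\epsilon\,dP$.

\begin{Lemma}
\label{action}
We have $\partial^2=0$ and $D\partial=-\partial D$. The Lie derivative is a morphism of dg Lie algebras $\g[\epsilon]\to\End_{k[t^\pm]}(M,D+\partial)$.
\end{Lemma}

\begin{proof}
Extension of scalars respects the operation $\circ$, so $\g[\epsilon]$ is a graded Lie algebra of normalized cochains of $A[\epsilon]$. The Leibniz rule for $\partial/\partial\epsilon$ gives $[\delta,P]=0$ and $[\delta,\epsilon P]=P$ for every cochain $P$ on $V$. Hence $[\delta,m]=0$, and the differential of $\g[\epsilon]$ is $[m+\delta,-]$. Also $\delta$ is normalized and $[\delta,\delta]=0$. Now apply Proposition~\ref{lie} to $A[\epsilon]$.
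\end{proof}

From now on $M$ carries the differential $D+\partial$. The inclusion $\iota:CC^{per}_\bullet(A)=M_0\to M$ is a chain map and commutes with $L_P$ for $P\in\g$.

\subsection{}
We construct a left inverse of $\iota$. For a word $c=(v_0,\dots,v_n)$ whose letters have weights $w_0,\dots,w_n$, put $\sigma_i=w_1+\dots+w_{i-1}$ and
\[
Jc=w_1\,(m_2(v_0,v_1),v_2,\dots,v_n),\qquad Sc=\sum_{i=1}^{n+1}\sigma_i\,(e,r_ic),
\]
with $Jc=0$ if $n=0$. Both operators preserve the weight. Since $e$ has weight $0$, both preserve the span of degenerate words.

\begin{Lemma}[Rinehart, Goodwillie]
\label{rinehart}
On $M_w$ we have $[D,\,t^{-1}J+S]=w$.
\end{Lemma}

\begin{proof}
We compare the coefficients of $t$, $t^{-1}$ and $t^0$. First, $BS=SB=0$, because both produce degenerate words.

Second, in $(bJ+Jb)c$ the terms with two copies of $m$ side by side cancel, since $m$ is odd. The nested terms add up to $m\circ m$ applied to the arc $(v_0,v_1)$ and, when $n\ge2$, to the arcs $(v_n,v_0,v_1)$ and $(v_0,v_1,v_2)$. The respective coefficients are $w_1$, $w_1$ and $w_1+w_2$. As $m\circ m=0$, we get $bJ+Jb=0$.

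Third, match the terms of $Sbc$ as in \eqref{cut}. The coefficient $\sigma_i$ is the weight lying strictly between the marked letter and the cut. Applying $m$ to an arc does not change this weight, except for the arc $(v_0,v_1)$, where it drops by $w_1$. Hence
\[
Sbc=\sum_{i=1}^{n+1}\sigma_i\,(e,\hat mr_ic)-BJc.
\]
Using \eqref{be} and then summing by parts, we obtain
\[
(bS+Sb+BJ)c=\sum_{i=1}^{n+1}\sigma_i\,(r_ic-r_{i-1}c)=wc-\sum_{i=0}^nw_i\,r_ic=wc-JBc.\qedhere
\]
\end{proof}

Put $\Theta=-\partial(t^{-1}J+S)$. This operator has degree $0$ and lowers the weight by one.

\begin{Lemma}
\label{retraction}
Let $p:M\to M_0$ be equal to $\Theta^w/w!$ on $M_w$. Then $p$ is a chain map and $p\iota=1$.
\end{Lemma}

\begin{proof}
Lemmas~\ref{action} and~\ref{rinehart} give $\partial\Theta=0$, and $[D,\Theta]=w\partial$ on $M_w$. In particular $[D,\Theta]\Theta=0$. So on $M_w$, for $w\ge1$,
\[
[D,\Theta^w]=\Theta^{w-1}[D,\Theta]=w\,\Theta^{w-1}\partial.
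\]
Dividing by $w!$ gives $Dp=p(D+\partial)$. On $M_0$ we have $p=1$ and $\partial=0$.
\end{proof}

\begin{Remark}
It matters that $M$ is a direct sum. The full periodic complex of $A[\epsilon]$ with $d\epsilon=1$ is acyclic, because that algebra is acyclic. The formula for $p$ does not converge on it, since $\Theta^w$ involves $t^{-w}$.
\end{Remark}

\subsection{}
\label{proofU}
We can now write down $U$.

\begin{proof}[Proof of Proposition~\ref{triviality}]
In $\g[\epsilon]^\sharp$, the Maurer--Cartan equation for $x$ and the relation $\epsilon^2=0$ give
\[
d(\epsilon x)=x-\epsilon\,dx=x+\tfrac12[\epsilon x,x],\qquad[\epsilon x,[\epsilon x,x]]=0.
\]
In $\End_{k[t^\pm]}(M)^\sharp$ put $\lambda=L_{\epsilon x}$, which has degree $0$, and $\kappa=[\lambda,L_x]$. By Lemma~\ref{action}, $d\lambda=L_x+\frac12\kappa$ and $\kappa$ commutes with $\lambda$. Thus $L_x\lambda^j=\lambda^jL_x-j\lambda^{j-1}\kappa$, and the Leibniz rule gives
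\[
d(\lambda^n)=n\lambda^{n-1}\bigl(L_x+\tfrac12\kappa\bigr)-\tbinom n2\lambda^{n-2}\kappa.
\]
Divide by $n!$ and sum over $n$. The terms with $\kappa$ cancel, leaving $d\exp(\lambda)=\exp(\lambda)L_x$. Define
\begin{equation}
\label{formula}
U=p\,\exp(\lambda)\,\iota=\sum_{n\ge0}\frac1{(n!)^2}\,\Theta^n(L_{\epsilon x})^n\,\iota.
\end{equation}
Its constant term is $p\iota=1$. Since $p$ and $\iota$ are chain maps and $L_x\iota=\iota L_x$, we have $dU=UL_x$.

The linear term is $U(sP)=-t^{-1}\partial JL_{\epsilon P}-\partial SL_{\epsilon P}$ on $M_0$, and the second summand lies in $\EE_\ge$. For a word $c$ of weight $0$, the operator $J$ kills all terms of $L_{\epsilon P}c$ except
\[
(-1)^{(|P|-1)|v_0|}(v_0,\epsilon P(v_1,\dots,v_l),v_{l+1},\dots,v_n),\qquad0\le l\le n.
\]
Since $m_2(v_0,\epsilon v)=-(-1)^{|v_0|}\epsilon\,m_2(v_0,v)$, we find $-\partial JL_{\epsilon P}c=I_Pc$.
\end{proof}

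\subsection{}
\label{domain}
We turn to the period domain, as defined in \cite[Section 4]{Iw}. Let $k[u,du]$ be the dg algebra of polynomial forms on the interval, and put $\EE[u,du]=k[u,du]\otimes\EE$. Write $q|_0$ and $q|_1$ for the restrictions of $q\in\EE[u,du]$ to $u=0$ and $u=1$. The homotopy fiber of $\EE_\ge\subset\EE$ is
\[
\FF=\{q\in\EE[u,du]\ :\ q|_0=0,\ q|_1\in\EE_\ge\},
\]
with the projection $q\mapsto q|_1$ to $\EE_\ge$. Integration defines a chain map
\[
\textstyle\int:\FF\to(\EE/\EE_\ge)[-1],\qquad\beta(u)+du\,\gamma(u)\mapsto\int_0^1\gamma(u)\,du.
\]
It is a quasi-isomorphism. Indeed, $\FF$ is the kernel of the surjection $q\mapsto q|_1$ from the acyclic complex $\{q:q|_0=0\}$ onto $\EE/\EE_\ge$. The connecting isomorphism is $a\mapsto d(ua)$, and $\int d(ua)=a$.

\begin{Definition}
A {\it periodically trivialized deformation} over $R\in\Art$ is a pair $(W,\phi)$. Here $W=(C_\bullet(A)[[t]]\otimes R,D+y)$ is a dg $R[t]$-module with $y\in\EE^1_\ge\otimes\mR$, and $\phi\in1+\EE^0\otimes\mR$ is a chain isomorphism $CC^{per}_\bullet(A)\otimes R\to W[t^{-1}]$. Two pairs are isomorphic if
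\begin{equation}
\label{iso}
\phi_2^{-1}h\phi_1=\exp(da)\quad\text{for some }h\in1+\EE^0_\ge\otimes\mR,\ \ a\in\EE^{-1}\otimes\mR.
\end{equation}
(Such an $h$ is automatically a chain isomorphism $W_1\to W_2$.) Let $\Gr(R)$ be the set of isomorphism classes.
\end{Definition}

The identification $\Def_\FF\simeq\Gr$ is deduced in \cite{Iw} from \cite{FM1}. Here is a direct proof. Let $\Gamma$ be the group of elements $g\in1+\EE[u,du]^0\otimes\mR$ with $g|_0=1$.

\begin{Proposition}
\label{moduli}
Every Maurer--Cartan element $q$ of $\FF\otimes\mR$ has the form $g^{-1}dg$ with $g\in\Gamma$. The rule $y=q|_1$, $\phi=(g|_1)^{-1}$ induces a natural bijection $\Def_\FF(R)\to\Gr(R)$.
\end{Proposition}

\begin{proof}
Write $q=\beta+du\,\gamma$, and let a prime denote $\partial/\partial u$. Since $\mR$ is nilpotent, iterated integration solves $g'=g\gamma$, $g|_0=1$ in $1+\EE^0[u]\otimes\mR$. Then $z=dg-gq$ has no $du$-term and $z|_0=0$. The equation $dq=-q^2$ gives $dz=-zq$, whose $du$-term is $z'=z\gamma$. Hence $z=0$, that is, $q=g^{-1}dg$.

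At $u=1$ this equation says that $D\,g|_1=g|_1(D+q|_1)$, so the rule gives a pair $(W,\phi)$. Every pair arises in this way, from $g=1+u(\phi^{-1}-1)$.

Let $q_i=g_i^{-1}dg_i$ for $i=1,2$. The gauge group consists of the $\eta\in\Gamma$ with $\eta|_1\in1+\EE^0_\ge\otimes\mR$. We have
\[
d(g_2\eta g_1^{-1})=g_2(q_2\eta+d\eta-\eta q_1)g_1^{-1},
\]
so $\eta$ carries $q_1$ to $q_2$ exactly when $Z=g_2\eta g_1^{-1}$ is closed. Therefore $q_1$ and $q_2$ are gauge equivalent if and only if $\phi_2^{-1}h\phi_1=Z|_1$ for some $h\in1+\EE^0_\ge\otimes\mR$ and some closed $Z\in\Gamma$.

If $Z=Z_0+du\,Z_1\in\Gamma$ is closed, then $Z_0'=[D,Z_1]$, so $Z|_1=1+da$ with $a=\int_0^1Z_1\,du$. Conversely, $1+da$ is the restriction of the closed element $1+d(ua)$. Finally, products of boundaries are boundaries, so by taking $\exp$ and $\log$ we see that the elements $1+da$ and the elements $\exp(da)$ form the same set. Thus gauge equivalence is condition \eqref{iso}. Taking $q_1=q_2$ shows also that the class of the pair is independent of $g$.
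\end{proof}

\subsection{}
The period mapping is obtained by joining $1$ to $U$ along a straight line.

\begin{proof}[Proof of Theorem~\ref{main1}]
In $\EE[u,du]^\sharp$ put
\[
g=1+u(U-1),\qquad\PP=g^{-1}dg.
\]
The inverse exists because $U-1$ has no constant term. The element $\PP$ has no constant term and satisfies $d\PP+\PP^2=0$. Moreover $\PP|_0=0$, and $\PP|_1=U^{-1}dU=L_x$ by Proposition~\ref{triviality}. So $\PP$ is an $L_\infty$-morphism $\g\to\FF$ lifting $L$.

For a Maurer--Cartan element $\alpha$ of $\g\otimes\mR$, Section~\ref{universal} gives $\PP_\alpha=g_\alpha^{-1}dg_\alpha$, with $\PP_\alpha|_1=L_\alpha$ and $g_\alpha|_1=U_\alpha$. By Proposition~\ref{moduli} and \eqref{deformed}, the element $\PP_\alpha$ represents the pair $(CC^-_\bullet(\tilde A_\alpha),\phi_\alpha)$ with $\phi_\alpha=U_\alpha^{-1}$.

The linear term of $\PP$ is $P\mapsto uL_P+du\,U(sP)$. Its integral is $t^{-1}I_P$ modulo $\EE_\ge$.
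\end{proof}

\section{The period domain of a smooth and proper algebra}

\subsection{}
Recall that $A$ is {\it proper} if its total cohomology is finite dimensional, and {\it smooth} if it is a perfect module over $A^e=A\otimes A^{op}$. If both conditions hold, then $H=HH_*(A)$ is finite dimensional. The rest of the paper uses the following theorem.

\begin{Theorem}[Kaledin \cite{Ka2}]
\label{kaledin}
If $A$ is smooth and proper, the spectral sequence of the $t$-adic filtration on $CC^{per}_\bullet(A)$ degenerates at $E_1=H((t))$.
\end{Theorem}

We also use three standard facts about an $L_\infty$-quasi-isomorphism of dg Lie algebras (see \cite[Section 4]{Ko}, \cite{Hi}). It has an $L_\infty$-inverse up to homotopy, it can be replaced by a zig-zag of strict quasi-isomorphisms, and it induces an isomorphism of the functors $\Def$.

\subsection{}
Degeneration lets us embed $G$ in $\FF$ directly.

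\begin{proof}[Proof of Theorem~\ref{main2}]
Split $(C_\bullet(A),b)$ as the sum of $H$ and a contractible complex. Apply the homological perturbation lemma (see \cite{LS}) to the perturbation $tB$; its series converge $t$-adically. It gives a differential $D'=tD_1+t^2D_2+\cdots$ on $H[[t]]$ and maps of dg $k[t]$-modules
\[
j:(H[[t]],D')\rightleftarrows CC^-_\bullet(A):\rho
\]
such that $\rho j=1$ and $j\rho$ is $k[t]$-linearly homotopic to $1$. Modulo $t$ these maps are the chosen inclusion and projection. The first nonzero $D_r$ would be a nonzero differential in the spectral sequence, so $D'=0$ by Theorem~\ref{kaledin}.

It follows that $f\mapsto jf\rho$ is a quasi-isomorphism $G[1]\to\EE/\EE_\ge$, with left inverse $f\mapsto\rho fj$. Represent the elements of $G[1]$ by operators $f\in t^{-1}\End_k(H)[t^{-1}]$, and define
\[
G\to\FF,\qquad f\mapsto du\,jf\rho.
\]
The image consists of closed elements, and their brackets vanish because $du^2=0$. So this is a morphism of dg Lie algebras. Its composite with $\int$ is $f\mapsto jf\rho$, so it is a quasi-isomorphism. Compose $\PP$ with an $L_\infty$-inverse $\FF\to G$. By Theorem~\ref{main1}, the induced map on cohomology sends $[P]$ to the class of $t^{-1}\rho I_Pj$, whose polar part is $t^{-1}H(I_P)$.
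\end{proof}

\section{Unobstructedness and the Torelli theorem}

The unobstructedness in Theorem~\ref{main3} was formulated by Katzarkov, Kontsevich and Pantev \cite{KKP}. As in \cite{Iw}, we deduce it by the argument of Iacono and Manetti \cite{IM}. The same argument gives the Torelli statement. Of the Calabi--Yau condition we need only an isomorphism $\RHom_{A^e}(A,A^e)\simeq A[-n]$ in the derived category of bimodules, for some integer $n$.

\begin{proof}[Proof of Theorem~\ref{main3}]
Since $A$ is smooth, there are isomorphisms
\[
\RHom_{A^e}(A,N)\simeq\RHom_{A^e}(A,A^e)\otimes^L_{A^e}N\simeq(A\otimes^L_{A^e}N)[-n],
\]
natural in the bimodule $N$. This is Van den Bergh duality \cite{VdB}. Take $N=A$, and let $\pi\in HH_n(A)$ be the image of the identity. By naturality, the image of a class $[P]\in HH^*(A)$ is $(1\otimes[P])\pi$, which up to sign is the cap product $H(I_P)\pi$. Hence $[P]\mapsto H(I_P)$ is injective.

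By Theorem~\ref{main2}, the map $H^*(\g)\to G$ induced by $\PP$ is therefore injective. Choose a graded linear left inverse $G\to H^*(\g)$. It is a morphism of dg Lie algebras if $H^*(\g)$ is given the zero bracket. The composite
\[
\g\xrightarrow{\ \PP\ }\FF\longrightarrow G\longrightarrow H^*(\g)
\]
is then an $L_\infty$-quasi-isomorphism to an abelian dg Lie algebra. It induces a natural bijection $\Def_\g(R)\simeq HH^2(A)\otimes\mR$, so deformations lift along every surjection in $\Art$. This bijection factors through $\Def_\PP(R)$, which is therefore injective.
\end{proof}

\end{document}
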